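\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Zeros of Heun and Ap\'ery type recurrences]
{A Skolem--Mahler--Lech theorem for Heun and Ap\'ery type recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubel asked whether the Skolem--Mahler--Lech theorem extends to recurrences with polynomial coefficients. We give a positive and effective answer, over number fields, for the recurrences attached to Heun's equation with rational exponents and for the cubic recurrences of Ap\'ery type, provided that the generating series is not a $G$-function. Such a sequence has finitely many zeros, and they can be computed. This follows from a local-global inequality for three-term recurrences of any degree with rational singular points, which bounds the height of $u_n/u_{n-1}$ from below at every index in terms of $p$-adic slopes.
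\end{abstract}
\maketitle

\section{Introduction}

A sequence $(u_n)_{n\geq0}$ in a field of characteristic zero is called \emph{holonomic} if it satisfies a nontrivial relation
$$
P_d(n)u_{n+d}+\cdots+P_1(n)u_{n+1}+P_0(n)u_n=0
$$
with polynomial coefficients. When the coefficients are constant, the Skolem--Mahler--Lech theorem asserts that $\{n:\,u_n=0\}$ is the union of a finite set and finitely many arithmetic progressions. In 1983, Rubel \cite[Problem 16]{Rubel} asked whether the same is true for all holonomic sequences. The question is open even for $d=2$. So is the corresponding Skolem problem, which asks for an algorithm deciding whether some term vanishes.

B\'ezivin \cite{Bez} and Methfessel \cite{Meth} obtained the conclusion with a set of density zero in place of the finite set. B\'ezivin and Laohakosol \cite{BL} answered the question under additional conditions on the associated differential equation. Later, Bell, Burris and Yeats \cite{BBY} settled, ineffectively, the case where $P_0$ and $P_d$ are nonzero constants. They noted that for integer recurrences with $P_d=1$ it is enough that $P_0$ has no root modulo infinitely many primes. For algorithmic work in order two, see Neumann, Ouaknine and Worrell \cite{NOW} and Kenison et al.\ \cite{KKL}.

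The method of \cite{BBY} needs a prime modulo which the recurrence can be run in both directions. Many classical recurrences are singular modulo every large prime. Examples are Zagier's family \cite{Zagier}
\begin{equation}\label{zagier}
(n+1)^2u_{n+1}=(An^2+An+B)u_n-Cn^2u_{n-1},
\end{equation}
the family of Almkvist, van Straten and Zudilin \cite{AvSZ} and Cooper \cite{Cooper}
\begin{equation}\label{azc}
(n+1)^3u_{n+1}=(2n+1)(An^2+An+B)u_n-Cn(n^2-\kappa^2)u_{n-1},
\end{equation}
and the recurrence \eqref{heunrec} for the Taylor coefficients of Heun functions. Asymptotic expansions do not exclude zeros either when the solutions oscillate, as they do in \eqref{zagier} for real parameters with $A^2<4C$. These are the recurrences treated here.

Let $K$ be a number field, let $a,b,c\in K[x]$, and let $(u_n)_{n\geq0}$ be a sequence in $K$ with
\begin{equation}\label{rec}
a(n)u_{n+1}=b(n)u_n-c(n)u_{n-1}\qquad(n\geq n_0).
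\end{equation}
We call \eqref{rec} \emph{balanced of degree} $r\geq1$ if $\deg a=\deg c=r\geq\deg b$ and all roots of $ac$ are rational. We always take the integer $n_0\geq1$ larger than these roots. Put
$$
D(x):=a(x)c(x),\qquad q(x):=a(x-1)c(x).
$$
A balanced recurrence of degree $2$ is of \emph{Heun type} if
\begin{equation}\label{heuntype}
\begin{aligned}
b(x)&=(\omega_1+\omega_2)x^2+(\omega_1\theta_1+\omega_2\theta_2)x+b(0),\\
D(x)&=\omega_1\omega_2\big(x^4+(\theta_1+\theta_2)x^3+\cdots\big)
\end{aligned}
\end{equation}
for some $\omega_1,\omega_2\in\overline\Q$ and $\theta_1,\theta_2\in\Q$. A balanced recurrence of degree $3$ is of \emph{Ap\'ery type} if
\begin{equation}\label{aperytype}
b(-1-x)=-b(x),\qquad q(-x)=q(x).
\end{equation}
For $C\neq0$, the recurrence \eqref{zagier} is of Heun type with $\theta_1=\theta_2=1$, and \eqref{azc} is of Ap\'ery type when $\kappa\in\Q$. No condition is placed on the accessory parameter $B\in K$.

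For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q_v$, and let $d_v=[K_v:\Q_v]/[K:\Q]$. We write $\|X\|_v$ for the largest absolute value of an entry of a vector or matrix $X$. The height of a nonzero vector, or of the corresponding projective point, is
$$
h(X):=\sum_vd_v\log\|X\|_v.
$$
The series $\sum u_nz^n$ is a \emph{$G$-function} if $h(1:u_0:\cdots:u_n)=O(n)$. Equivalently, the conjugates of the $u_n$ and their common denominators grow at most exponentially (cf.\ \cite{Andre}).

We can now state our answer to Rubel's question for these two types.

\begin{theorem}\label{sml}
Suppose that \eqref{rec} is of Heun type or of Ap\'ery type, and that $\sum u_nz^n$ is not a $G$-function. Then
$$
\lim_{n\to\infty}\frac{h(u_n:u_{n-1})}{n}=\infty.
$$
In particular, $\{n:\,u_n=0\}$ is finite. Moreover, there is an algorithm which computes this set from $a,b,c$ and $u_0,\ldots,u_{n_0}$.
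\end{theorem}

Theorem \ref{sml} comes from an inequality which holds in every degree. Let
$$
M(x):=\begin{pmatrix}b(x)&-c(x)\\ a(x)&0\end{pmatrix},\qquad
\Pi_L(x):=M(x+L-1)\cdots M(x+1)M(x).
$$
A place $v$ above an odd prime $p$ is \emph{good} if it is unramified, the coefficients of $a,b,c$ are $v$-integral, and the leading coefficients of $a$ and $c$ are $v$-units. Let $\nu$ be the valuation at $v$, with $\nu(p)=1$. For a matrix of polynomials, $\nu$ denotes the least valuation of a coefficient. The \emph{slope} at a good place is
$$
\tau_v:=\min\big\{r,\ \nu(\Pi_{2p}(px))-\nu(\Pi_p(px))\big\}\in\{0,1,\ldots,r\}.
$$
We shall see that $\tau_v=0$ exactly when the trace of $\Pi_p(0)$ is a unit. The reduction of $\Pi_p$ is known as the $p$-curvature of the difference equation (cf.\ \cite[Chapter 5]{PS}). Summing over good places, set
$$
\Lambda(n):=\sum_{\substack{p\leq n\\ \tau_v<r}}d_v\frac{\log p}{p},\qquad
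\Lambda^*(n):=\sum_{\substack{p\leq n\\ 0<\tau_v<r}}d_v\frac{\log p}{p}.
$$
Finally, call $(u_n)$ \emph{hypergeometric} if there are coprime $P_1,P_2\in K[x]$ such that $P_1(n)u_n+P_2(n)u_{n-1}=0$ for all $n\geq n_0$.

\begin{theorem}\label{main}
Suppose that \eqref{rec} is balanced of degree $r$ and that $(u_n)$ is not hypergeometric. There is an effectively computable constant $C_0$ such that
\begin{equation}\label{general}
h(u_n:u_{n-1})\geq\frac{n\Lambda(n)}{80r}-C_0n\big(1+\Lambda^*(n)\big)
\end{equation}
for every $n\geq n_0$. If \eqref{rec} is of Heun type or of Ap\'ery type, then
\begin{equation}\label{special}
h(u_n:u_{n-1})\geq\frac{n\Lambda(n)}{80r}-C_0n.
\end{equation}
\end{theorem}

It matters that these bounds hold at every index. Bell, Nguyen and Zannier \cite{BNZ} have given lower bounds for the heights of general holonomic sequences on sets of positive upper density, and such bounds cannot exclude a sparse set of zeros.

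Our results do not settle Rubel's question in general, nor in order two. For a balanced recurrence of neither type, \eqref{general} gives finiteness only under a hypothesis such as $\Lambda(n)\to\infty$ and $\Lambda^*(n)=o(\Lambda(n))$. Within the two types, the case of $G$-functions remains open. That case is expected to be rare, since the Bombieri--Dwork conjecture predicts that $G$-functions come from geometry (cf.\ \cite{Andre}). It includes the sporadic integer sequences of \cite{AvSZ,Cooper,Zagier}.

The proof has three steps. First, if the products $\Pi_L$ have the size predicted by the slopes, then $h(u_N:u_{N-1})$ is a convex function of $N\leq n$ up to an error $O(n)$. A zero at $n$ therefore forces all earlier heights to be $O(n)$. Second, a determinant shows that one of these heights is at least a multiple of $n\Lambda(n)$, up to the same error. Third, we must rule out a large accidental cancellation in the product at a place with $0<\tau_v<r$. Such a cancellation would make a longer product small at many values of $x$. By interpolation it would be small on a whole disc, which contradicts the value of the slope.

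Section 2 deals with the slopes. Sections 3 and 4 carry out the first two steps and prove \eqref{general}. Section 5 prepares the third step, which is completed for the Heun type in Section 6 and for the Ap\'ery type in Section 7.

\section{The slopes at a good place}

From now on \eqref{rec} is balanced of degree $r$. The implied constants depend only on $K$, the recurrence and $u_0,\ldots,u_{n_0}$. Except in Lemma \ref{gfun}, they are effectively computable. Write
$$
U_N:=\begin{pmatrix}u_N\\ u_{N-1}\end{pmatrix},\qquad
W_N:=\Pi_{N-n_0}(n_0)U_{n_0}=a(n_0)\cdots a(N-1)\,U_N.
$$
Since $\det M(N)=D(N)\neq0$ for $N\geq n_0$, these vectors are all zero or all nonzero.

We begin with an elementary lemma. In the ultrametric case it is a form of the four-point property of the tree of $\mathrm{SL}_2$ (cf.\ \cite{Serre}).

\begin{lemma}\label{three}
Over a field with an absolute value, let $X,Y$ be $2\times2$ matrices, and let $Z$ be a $2\times 2$ matrix or a column vector. Each of the numbers
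$$
\|XYZ\|\,\|Y\|,\qquad \|XY\|\,\|YZ\|,\qquad |\det Y|\,\|X\|\,\|Z\|
$$
is at most the sum of the other two. If the absolute value is ultrametric, then the largest of them occurs at least twice.
\end{lemma}
\begin{proof}
Let $\xi$ be a row of $X$, let $\zeta$ be a column of $Z$, and let $e_1,e_2$ be the standard basis. Then
$$
(\xi Y\zeta)(e_i^TYe_j)-(\xi Ye_j)(e_i^TY\zeta)=\det(\xi^T,e_i)\cdot\det Y\cdot\det(\zeta,e_j).
$$
The three numbers are the maxima of the absolute values of the three terms, taken over $\xi,\zeta,i,j$.
\end{proof}

Fix a good place $v$ above $p$. For $0<\rho\leq1$, the Gauss valuation
$$
\nu_\rho\Big(\sum_iF_ix^i\Big):=\min_i\big(\nu(F_i)+i\rho\big)
$$
extends to $K_v(x)$ and is invariant under $x\mapsto x+p$. For a polynomial $F$ and $x_0\in p\Z_p$, we have $\nu(F(x_0))\geq\nu_1(F)\geq\nu_\rho(F)$. For matrices we take the minimum over the entries. Let
$$
t(x):=\tr\Pi_p(x),\qquad
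\tau(\rho):=\min\big\{r\rho,\ \nu_\rho(\Pi_{2p})-\nu_\rho(\Pi_p)\big\}.
$$
The function $\tau$ is continuous and nonnegative on $(0,1]$, and $\tau(1)=\tau_v$.

\begin{lemma}\label{growth}
For $0<\rho\leq1$ and $m\geq1$,
\begin{equation}\label{gauss}
(m-1)\tau(\rho)\leq\nu_\rho(\Pi_{mp})\leq m\tau(\rho).
\end{equation}
Furthermore,
\begin{equation}\label{trace}
\tau(\rho)\geq\min\{\nu_\rho(t),1,r\rho\},
\end{equation}
and $\tau(\rho)=\nu_\rho(t)$ whenever $\nu_\rho(t)<\min\{1,r\rho\}$.
\end{lemma}
\begin{proof}
Each root $\alpha$ of $D$ lies in $\Z_p$. Among the factors $x+i-\alpha$ with $0\leq i<p$, one has Gauss valuation $\rho$ and the others have valuation $0$. Hence $\nu_\rho(\det\Pi_p)=2r\rho$. Let $y_m=\nu_\rho(\Pi_{mp})$ and $s=y_2-y_1$. Then
$$
y_0=0,\qquad 0\leq y_m\leq mr\rho,\qquad s\geq y_1.
$$
Apply Lemma \ref{three} with $X=\Pi_p(x+mp)$, $Y=\Pi_p(x+(m-1)p)$ and $Z=\Pi_{(m-1)p}(x)$. It shows that for $m\geq1$ the least of
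$$
y_{m+1},\qquad s+y_m,\qquad 2r\rho+y_{m-1}
$$
occurs at least twice.

Suppose that $s<r\rho$. If $y_m-y_{m-1}\leq s$, then $s+y_m<2r\rho+y_{m-1}$, and so $y_{m+1}=y_m+s$. By induction $y_m=y_1+(m-1)s$, which gives \eqref{gauss}. If $s\geq r\rho$, induction gives $y_m\geq(m-1)r\rho$, and \eqref{gauss} holds again.

By the Cayley--Hamilton theorem,
$$
\Pi_{2p}(x)=t(x)\Pi_p(x)+\big(\Pi_p(x+p)-\Pi_p(x)\big)\Pi_p(x)-\det\Pi_p(x)\cdot I.
$$
The first term has valuation $\nu_\rho(t)+y_1$. The other two have valuations at least $1+y_1$ and $r\rho+y_1$. This proves the remaining assertions.
\end{proof}

In particular, $\tau_v=0$ if and only if $t(0)$ is a unit.

\begin{corollary}\label{pointwise}
For all $x_0\in\Z_p$ and $L\geq0$,
$$
\nu(\Pi_L(x_0))\geq\frac{\tau_vL}{p}-3r.
$$
\end{corollary}
\begin{proof}
This is clear for $L\leq3p$. Otherwise $\Pi_L(x_0)$ contains a factor $\Pi_{mp}(x_1)$ with $x_1\in p\Z_p$ and $m>L/p-2$, and its other factors are integral. Now use \eqref{gauss} with $\rho=1$.
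\end{proof}

Next we record the sizes of products of linear factors. Fix $C_1\geq1$ such that, for each root $\alpha$ of $D$ and all $n_0\leq N\leq n$, the numerator of $N-\alpha$ is at most $C_1n$. For $p\leq C_1n$, let
$$
E_p:=\frac{n}{p^2}+\frac{\log(C_1n)}{\log p}\geq1.
$$
By Chebyshev's estimate,
\begin{equation}\label{cheb}
\sum_{p\leq C_1n}E_p\log p=O(n).
\end{equation}

\begin{lemma}\label{linear}
Let $\alpha$ be a root of $D$, let $n_0\leq N\leq N+L\leq n$, and put $P=\prod_{i=N}^{N+L-1}(i-\alpha)$. At a good place,
$$
\nu(P)=\begin{cases}L/p+O(E_p),&\text{if }p\leq C_1n,\\ 0,&\text{if }p>C_1n.\end{cases}
$$
At the other finite places $\log|P|_v=O(n)$, and at the infinite places $\log|P|_v=L\log n+O(n)$.
\end{lemma}
\begin{proof}
If $\alpha\in\Z_p$, then $L/p^j+O(1)$ of the factors are divisible by $p^j$, and none is when $p^j>C_1n$. If $\alpha\notin\Z_p$, then every factor has the valuation of $\alpha$. At an infinite place, use $\log|i-\alpha|=\log i+O(1)$ and $\sum_{i\leq n}\log(n/i)\leq n$.
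\end{proof}

The following lemma relates the hypotheses of our two theorems.

\begin{lemma}\label{gfun}
If $\Lambda$ is bounded, or if $(u_n)$ is hypergeometric, then $\sum u_nz^n$ is a $G$-function.
\end{lemma}
\begin{proof}
We may assume that $U_{n_0}\neq0$. Let $n_0\leq N\leq n$. At a good place with $p\leq C_1n$, Corollary \ref{pointwise} and Lemma \ref{linear} give
$$
\nu(U_N)\geq\nu(U_{n_0})-\frac{(r-\tau_v)n}{p}-O(E_p).
$$
At the other good places $\nu(U_N)=\nu(U_{n_0})$. At the finitely many remaining places $\log\|U_N\|_v\leq O(n)$. By \eqref{cheb},
$$
h(1:u_0:\cdots:u_n)\leq rn\Lambda(C_1n)+O(n),
$$
which settles the first case.

In the second case, let $V=(P_2,-P_1)^T$. Then $U_n=\xi_nV(n)$ with $\xi_n\in K^\times$. So $M(n)V(n)$ is proportional to $V(n+1)$ for all $n\geq n_0$. As the entries of $V$ are coprime,
$$
M(x)V(x)=\psi(x)V(x+1)
$$
for a polynomial $\psi$ of degree at most $r$. Multiplying by the adjugate of $M$, we get $D(x)V(x)=\psi(x)\adj M(x)V(x+1)$. Thus $\psi$ divides $D$ and has degree exactly $r$. Since $\xi_{n+1}/\xi_n=\psi(n)/a(n)$, Lemma \ref{linear} and \eqref{cheb} show that $h(1:\xi_{n_0}:\cdots:\xi_n)=O(n)$, and the assertion follows.
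\end{proof}

\section{The convexity of the height}

Assume that $U_{n_0}\neq0$ and fix $n>n_0$. For a good place with $p\leq C_1n$, define the \emph{defect}
$$
e_v:=\max\Big\{0,\ \nu\big(\Pi_{n-n_0}(n_0)\big)-\frac{\tau_v(n-n_0)}{p}\Big\}.
$$
Summing over these places, let
$$
\cE:=n+\sum_vd_ve_v\log p.
$$

\begin{lemma}\label{easy}
We have
\begin{equation}\label{trivial}
e_v\leq\frac{(r-\tau_v)n}{p}+O(E_p).
\end{equation}
If $\tau_v=0$, then $e_v=0$. Consequently $\cE=O\big(n(1+\Lambda^*(n))\big)$.
\end{lemma}
\begin{proof}
The valuation of a $2\times2$ matrix is at most half that of its determinant, so \eqref{trivial} follows from Lemma \ref{linear}. If $\tau_v=0$, then $\Pi_p(0)$ is not nilpotent modulo $v$. Therefore $\Pi_{mp}(0)\equiv\Pi_p(0)^m$ has valuation $0$ for every $m$, and so does its factor $\Pi_{n-n_0}(n_0)$ when $mp\geq n$. The last assertion follows from \eqref{cheb} and Mertens' estimate, which gives $\Lambda^*(C_1n)=\Lambda^*(n)+O(1)$.
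\end{proof}

To each place we attach real numbers $\lambda_v^+\geq\lambda_v^-$ and an error term $\eta_v\geq0$. For a good place with $p\leq C_1n$, let
$$
\lambda_v^+:=-\tau_v\frac{\log p}{p},\qquad
\lambda_v^-:=-(2r-\tau_v)\frac{\log p}{p},\qquad
\eta_v:=(E_p+e_v)\log p.
$$
For the other good places, let $\lambda_v^\pm=\eta_v=0$. For a finite place which is not good, let $\lambda_v^\pm=0$ and $\eta_v=n$. For an infinite place, let $\lambda_v^\pm=r\log n$ and $\eta_v=n$. By \eqref{cheb},
\begin{equation}\label{sumeta}
\sum_vd_v\eta_v=O(\cE).
\end{equation}

\begin{lemma}\label{uniform}
For every place $v$ and all $n_0\leq N\leq N+L\leq n$,
\begin{align}
\log|\det\Pi_L(N)|_v&=(\lambda_v^++\lambda_v^-)L+O(\eta_v),\label{detsize}\\
\log\|\Pi_L(N)\|_v&=\lambda_v^+L+O(\eta_v).\label{normsize}
\end{align}
\end{lemma}
\begin{proof}
Lemma \ref{linear} gives \eqref{detsize}. Let $v$ be good with $p\leq C_1n$. Write $\Pi_{n-n_0}(n_0)$ as a product of three factors with $\Pi_L(N)$ in the middle. Applying Corollary \ref{pointwise} to the factors, we get
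$$
\frac{\tau_vL}{p}-3r\leq\nu(\Pi_L(N))\leq\frac{\tau_vL}{p}+e_v+6r,
$$
which implies \eqref{normsize}. At a good place with $p>C_1n$, the matrix $\Pi_L(N)$ is integral with unit determinant, so its norm is $1$. At the remaining places, $\|M(i)\|_v$ is $O(1)$ or $O(n^r)$ for $n_0\leq i\leq n$, according as $v$ is finite or infinite. This gives the upper bound in \eqref{normsize}. The lower bound follows from \eqref{detsize} and $|\det X|\leq2\|X\|^2$.
\end{proof}

Let $f_v(N):=\log\|W_N\|_v$.

\begin{theorem}\label{convex}
For every place $v$ and all $n_0\leq N\leq n$,
\begin{equation}\label{vshape}
f_v(N)=\max\big\{f_v(n)-\lambda_v^+(n-N),\ f_v(n_0)+\lambda_v^-(N-n_0)\big\}+O(\eta_v).
\end{equation}
Furthermore,
\begin{equation}\label{endpoints}
h(U_N)\leq h(U_n)+O(\cE).
\end{equation}
\end{theorem}
\begin{proof}
Let $X=\Pi_{n-N}(N)$ and $Y=\Pi_{N-n_0}(n_0)$. Lemma \ref{three} with $Z=W_{n_0}$ gives
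$$
\|XY\|_v\|W_N\|_v\leq\max\big\{\|Y\|_v\|W_n\|_v,\ |\det Y|_v\|X\|_v\|W_{n_0}\|_v\big\},
$$
with an extra factor $2$ at an infinite place. By Lemma \ref{uniform}, this is the upper bound in \eqref{vshape}. The lower bound follows from the same lemma and the identities
$$
W_n=XW_N,\qquad \det Y\cdot W_{n_0}=\adj Y\cdot W_N.
$$

The maximum in \eqref{vshape} is a convex function of $N$, and it is zero for all but finitely many $v$. By \eqref{sumeta}, $h(U_N)=\sum_vd_vf_v(N)$ differs from a convex function by $O(\cE)$. Hence it is at most $\max\{h(U_{n_0}),h(U_n)\}+O(\cE)$. As $h(U_{n_0})=O(1)$ and $h(U_n)\geq0$, we obtain \eqref{endpoints}.
\end{proof}

\section{The auxiliary determinant and the proof of \eqref{general}}

In this section $(u_n)$ is not hypergeometric, so in particular $U_{n_0}\neq0$. We shall show that many places with $\tau_v<r$ force a large height somewhere. This is a counterpart, for ratios of consecutive terms, of the theorem of the Chudnovskys on $G$-functions \cite{CC}. The proof uses an interpolation determinant in the manner of Laurent \cite{Laurent}. Polynomial combinations of consecutive terms were used for a related purpose by Perelli and Zannier \cite{PZ}.

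For $k\geq1$, an integer $N\geq0$ and a column vector $X=(X_1,X_2)^T$, let
$$
R(N,X):=\bigg(\binom NiX_j\bigg)_{0\leq i<k,\ j=1,2},
$$
a row vector of length $2k$.

\begin{lemma}\label{rank}
Let $I\subseteq[n_0,\infty)$ consist of at least $2k+r$ consecutive integers. Then the rows $R(N,W_N)$ with $N\in I$ have rank $2k$.
\end{lemma}
\begin{proof}
Otherwise there is a nonzero row $P\in K[x]^2$ of degree less than $k$ with $P(N)W_N=0$ for all $N\in I$. If $N,N+1\in I$, then both $P(N)$ and $P(N+1)M(N)$ annihilate $W_N\neq0$. The determinant with rows $P(x)$ and $P(x+1)M(x)$ has degree at most $2k+r-2$ and at least $2k+r-1$ zeros. So it vanishes identically.

Write $P=gP^*$, where the entries of $P^*$ are coprime. Then
$$
P^*(x+1)M(x)=\phi(x)P^*(x)
$$
for a polynomial $\phi$. For $N\geq n_0$ the left side is nonzero at $N$, so $\phi(N)\neq0$, and $P^*(N+1)W_{N+1}=\phi(N)P^*(N)W_N$. Since $\deg g<k$, we have $P^*(N)W_N=0$ for some $N\in I$, and hence for all $N\geq n_0$. Thus $(u_n)$ is hypergeometric, a contradiction.
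\end{proof}

\begin{theorem}\label{lower}
For every $n>n_0$,
$$
h(U_n)\geq\frac{n\Lambda(n)}{80r}-O(\cE).
$$
\end{theorem}
\begin{proof}
We may assume that $n\geq\max\{8n_0,20(r+1)\}$. Let
$$
k=\Big\lfloor\frac n{10}\Big\rfloor,\quad L=\Big\lfloor\frac{k}{2r}\Big\rfloor,\quad
I_-=\Z\cap\Big[\frac n8,\frac{3n}8\Big],\quad I_+=\Z\cap\Big[\frac{3n}4,n\Big].
$$
Both $I_-$ and $I_+$ have at least $2k+r$ elements.

Consider the places counted by $\Lambda(n)$. For each of them,
\begin{equation}\label{gap}
\lambda_v^+-\lambda_v^-\geq\frac{2\log p}{p}.
\end{equation}
Put $v$ in the set $V_+$ if the first term of the maximum in \eqref{vshape} is at least the second at $N=n/2$, and in $V_-$ otherwise. The difference of the two terms increases with $N$. Since $L\leq n/20$, it follows that
\begin{equation}\label{slopes}
\begin{aligned}
f_v(N-L)&=f_v(N)-\lambda_v^+L+O(\eta_v)&&(v\in V_+,\ N\in I_+),\\
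f_v(N+L)&=f_v(N)+\lambda_v^-L+O(\eta_v)&&(v\in V_-,\ N\in I_-).
\end{aligned}
\end{equation}
Choose $(V,I)$ to be $(V_+,I_+)$ or $(V_-,I_-)$ so that $V$ contributes at least half of $\Lambda(n)$. By Lemma \ref{rank}, there is a set $S\subseteq I$ with $2k$ elements such that
$$
\Delta:=\det\big(R(N,W_N)\big)_{N\in S}\neq0.
$$

Fix $v\in V$. In the unramified quadratic extension of $K_v$, choose an integer $\zeta$ whose residue is not in the residue field of $K_v$. Let $e=(1,\zeta)^T$. Then $\|Xe\|_v=\|X\|_v$ for every $2\times2$ matrix $X$ over $K_v$. Define
$$
G(x):=\begin{cases}\Pi_L(x-L)\,e,&\text{if }V=V_+,\\ \adj\Pi_L(x)\,e,&\text{if }V=V_-.\end{cases}
$$
This is a vector of polynomials of degree at most $rL$. For $N\in I$ we have $\log\|G(N)\|_v=\lambda_v^+L+O(\eta_v)$ by \eqref{normsize}, and
$$
\det(G(N),W_N)=\begin{cases}\det\Pi_L(N-L)\cdot\det(e,W_{N-L}),&\text{if }V=V_+,\\ \det(e,W_{N+L}),&\text{if }V=V_-.\end{cases}
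$$
In either case, \eqref{detsize} and \eqref{slopes} give
$$
\log|\det(G(N),W_N)|_v\leq f_v(N)+\lambda_v^-L+O(\eta_v).
$$
Hence the number
$$
\delta_v:=\max_{N\in I}\frac{|\det(G(N),W_N)|_v}{\|G(N)\|_v\|W_N\|_v}\leq1
$$
satisfies
\begin{equation}\label{delta}
\log\delta_v\leq-(\lambda_v^+-\lambda_v^-)L+O(\eta_v).
\end{equation}

For $N\in I$, choose the scalar $\xi_N$ so that $\xi_NG(N)$ and $W_N$ agree in a coordinate where $G(N)$ is largest. Then
$$
W_N=\xi_NG(N)+Z_N,\qquad \|Z_N\|_v\leq\delta_v\|W_N\|_v,
$$
and $\|\xi_NG(N)\|_v\leq\|W_N\|_v$. The entries of $R(N,G(N))$ are polynomials in $N$ of degree less than $k+rL$. So these rows span a space of dimension at most $k+rL$. Expand $\Delta$ by linearity in each row. Every nonzero term contains at least $k-rL\geq k/2$ rows $R(N,Z_N)$. As the binomial coefficients are integers,
$$
|\Delta|_v\leq\delta_v^{k/2}\prod_{N\in S}\|W_N\|_v.
$$

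At every other finite place the same bound holds with $1$ in place of $\delta_v^{k/2}$. At an infinite place it holds with $(2k)!\,2^{2kn}$ in place of $\delta_v^{k/2}$. The product formula, together with \eqref{sumeta}, \eqref{gap} and \eqref{delta}, now yields
$$
0\leq\sum_{N\in S}h(U_N)-\frac k2\,L\Lambda(n)+O(k\cE).
$$
By \eqref{endpoints}, $h(U_n)\geq L\Lambda(n)/4-O(\cE)$. It remains to note that $L\geq n/(20r)-2$ and $\Lambda(n)=O(\log n)$.
\end{proof}

Combining Theorem \ref{lower} with Lemma \ref{easy}, we obtain \eqref{general}.

\section{The interpolation of long products}

By Theorem \ref{lower}, Lemma \ref{easy} and \eqref{cheb}, the inequality \eqref{special} will follow once we prove that
\begin{equation}\label{goal}
e_v=O(E_p)\qquad\text{whenever }0<\tau_v<r.
\end{equation}
Fix such a place, with $p\leq C_1n$ and $e_v>0$.

Our tool is a standard form of the $p$-adic Schwarz lemma. For points which are distinct modulo $p^2$, it is close to the one-variable local-global theorem of Pan, Tauraso and Wang \cite[Theorem 2.1]{PTW}. In Section 7 we shall need more than $p$ points in general.

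\begin{lemma}\label{schwarz}
Let $F\in K_v[x]$, let $0<\rho<1$, and let $x_1,\ldots,x_s\in p\Z_p$ be distinct. Suppose that
$$
\nu(F(x_i))\geq T,\qquad \sum_{j\neq i}\nu\Big(\frac{x_i-x_j}{p}\Big)\leq\Omega
$$
for each $i$. Then
$$
\nu_1(F)\geq\min\big\{T-\Omega,\ \nu_\rho(F)+s(1-\rho)\big\}.
$$
\end{lemma}
\begin{proof}
Let $Q=\prod_i(x-x_i)$ and write $F=QF_1+F_2$ with $\deg F_2<s$. Passing to the quotient on division by $x-x_i$ lowers $\nu_\rho$ by at most $\rho$. Hence
$$
\nu_1(QF_1)\geq s+\nu_\rho(F_1)\geq s+\nu_\rho(F)-s\rho.
$$
By Lagrange's formula,
$$
F_2(x)=\sum_iF(x_i)\prod_{j\neq i}\frac{x-x_j}{x_i-x_j},
$$
and so $\nu_1(F_2)\geq T-\Omega$.
\end{proof}

We shall apply the lemma to the entries of $\Pi_{Hp}$, where $H\geq m:=\lceil n/p\rceil$. For $0\leq i\leq H-m$, the product $\Pi_{Hp}(-ip)$ contains $\Pi_{n-n_0}(n_0)$ as a factor. Applying Corollary \ref{pointwise} to the factors on either side, we get
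\begin{equation}\label{nodes}
\nu\big(\Pi_{Hp}(-ip)\big)\geq\tau_vH+e_v-6r\qquad(0\leq i\leq H-m).
\end{equation}
On the other hand, \eqref{gauss} gives
\begin{equation}\label{upper}
\nu_1(\Pi_{Hp})\leq\tau_vH.
\end{equation}

To bound $\nu_\rho(\Pi_{Hp})$ from below we need information on the trace. The lower right entry of $M$ is zero, so expanding the product gives
\begin{equation}\label{cycle}
t(x)\equiv\sum_J\prod_{i\in J}\big(-q(x+i)\big)\prod_{i\notin J\cup(J-1)}b(x+i)\pmod v,
\end{equation}
where the indices lie in $\Z/p\Z$, and $J$ runs over the subsets with no two consecutive elements. In particular, the reduction of $t$ depends only on $b$ and $q$.

\section{The Heun type recurrences}

Heun's equation is
$$
y''+\Big(\frac\gamma z+\frac\delta{z-1}+\frac\varepsilon{z-A}\Big)y'+\frac{\alpha\beta z-B}{z(z-1)(z-A)}\,y=0,
$$
where $A\neq0,1$ and $\alpha+\beta+1=\gamma+\delta+\varepsilon$. The coefficients of a power series solution satisfy (cf.\ \cite[\S31.3]{DLMF})
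\begin{align}\label{heunrec}
A(n+1)(n+\gamma)u_{n+1}={}&\big(n((n-1+\gamma)(1+A)+A\delta+\varepsilon)+B\big)u_n\notag\\
&-(n-1+\alpha)(n-1+\beta)u_{n-1}.
\end{align}
If $A,B\in K$ and $\alpha,\beta,\gamma,\delta,\varepsilon\in\Q$, then \eqref{heunrec} satisfies \eqref{heuntype} with
$$
\omega_1=1,\qquad\omega_2=A,\qquad\theta_1=\gamma+\varepsilon-1,\qquad\theta_2=\gamma+\delta-1.
$$

\begin{theorem}\label{heun}
The estimate \eqref{goal} holds for every recurrence of Heun type.
\end{theorem}

By \eqref{trivial}, we may disregard the finitely many primes dividing the denominators of $\theta_1$ and $\theta_2$. For the other primes we have the following lemma.

\begin{lemma}\label{heuntrace}
$t(x)\equiv(\omega_1+\omega_2)^p(x^p-x)^2+t(0)\pmod v$.
\end{lemma}
\begin{proof}
We work in characteristic $p$. Keep $\theta_1,\theta_2$, $b(0)$ and the roots of $q$ fixed. Then the right side of \eqref{cycle} is a polynomial in $\omega_1,\omega_2$ and $x$. So we may regard $\omega_1,\omega_2$ as indeterminates, in an algebraically closed field $\mathbb K$ containing the residue field. We may also replace $M$ by
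$$
M'(x)=\begin{pmatrix}b(x)&-q(x)\\ 1&0\end{pmatrix}.
$$

The equation
$$
\mu(x-1)\big(b(x)-\mu(x)\big)=q(x)
$$
has a solution $\mu\in\mathbb K((1/x))$ with leading term $\omega_1x^2$. Indeed, each further coefficient is found from the earlier ones on dividing by $\omega_2-\omega_1$. Since $q=\omega_1\omega_2(x^4+(\theta_1+\theta_2-2)x^3+\cdots)$, we get
$$
\mu=\omega_1(x^2+\theta_1x+\cdots),\qquad b-\mu=\omega_2(x^2+\theta_2x+\cdots).
$$
Write $\mathrm Ng=\prod_{j=0}^{p-1}g(x+j)$. From
$$
M'(x)\begin{pmatrix}\mu(x-1)\\1\end{pmatrix}=\mu(x-1)\begin{pmatrix}\mu(x)\\1\end{pmatrix}
$$
we see that $\mathrm N\mu$ is an eigenvalue of $M'(x+p-1)\cdots M'(x)$. The determinant is $\mathrm Nq=\mathrm N\mu\cdot\mathrm N(b-\mu)$. Hence
$$
t=\mathrm N\mu+\mathrm N(b-\mu).
$$

Let $X=x^p-x$. It suffices to show that if $g=\omega(x^2+\theta x+\cdots)$ with $\theta\in\F_p$, then $\mathrm Ng-\omega^pX^2$ contains no positive power of $x$. The terms of $g$ below $x^{-2p}$ do not affect the positive powers in $\mathrm Ng$. So we may assume that $g=\omega x^2\prod_i(1-\xi_i/x)$, a finite product with $\sum_i\xi_i=-\theta$. Then
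$$
\mathrm Ng=\omega^pX^2\prod_i\Big(1-\frac{\xi_i^p-\xi_i}{X}\Big),
$$
and $\sum_i(\xi_i^p-\xi_i)=\theta-\theta^p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heun}]
Here $r=2$ and $\tau_v=1$, so $t(0)\equiv0\pmod v$. By Lemma \ref{heuntrace}, $\nu_{1/2}(t)\geq1$. Then \eqref{trace} and \eqref{gauss} give
$$
\nu_{1/2}(\Pi_{Hp})\geq H-1.
$$
Take $H=m+2$, and apply Lemma \ref{schwarz} at the points $0,-p,-2p$ with $\rho=1/2$ and $\Omega=0$. By \eqref{nodes} and \eqref{upper},
$$
H\geq\min\Big\{H+e_v-12,\ H+\frac12\Big\}.
$$
Hence $e_v\leq12$.
\end{proof}

\begin{Rem}
Consider the case
$$
(n+1)^2u_{n+1}=2n(n+1)u_n-n^2u_{n-1}
$$
of \eqref{zagier}, whose real solutions oscillate like $n^{-1/2}\cos(\frac{\sqrt3}{2}\log n+\varphi)$. One solution is given by the continuous dual Hahn values
$$
y_n=\sum_{k=0}^n\binom nk\frac{(-1)^k}{k!^2}\prod_{j=0}^{k-1}(j^2+j+1).
$$
Since $q(0)=0$, \eqref{cycle} gives $t(0)\equiv p!^2y_p\equiv-\prod_{j<p}(j^2+j+1)\pmod v$. Thus $\tau_v=0$ when $p\equiv2\pmod3$, and $\Lambda(n)\geq\frac12\log n-O(1)$. By \eqref{special}, every algebraic solution which is not hypergeometric has $h(u_n:u_{n-1})\gg n\log n$ for all large $n$.
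\end{Rem}

\section{The Ap\'ery type recurrences and the proof of Theorem \ref{sml}}

Ap\'ery's recurrence for $\zeta(3)$ is the case $(A,B,C,\kappa)=(17,5,1,0)$ of \eqref{azc}. The only properties of it that we keep are its degree and the symmetry \eqref{aperytype}.

\begin{theorem}\label{apery}
The estimate \eqref{goal} holds for every recurrence of Ap\'ery type.
\end{theorem}

Now $r=3$ and $\tau_v\in\{1,2\}$. The points in \eqref{nodes} are no longer numerous enough, but the symmetry supplies a second family. We need two lemmas.

\begin{lemma}\label{aperytrace}
$\tau(1/3)\geq\tau_v-1$.
\end{lemma}
\begin{proof}
There is nothing to prove if $\tau_v=1$, so let $\tau_v=2$. In \eqref{cycle}, replace $x$ by $-x$ and $J$ by $-J$. By \eqref{aperytype}, $q(-x+i)=q(x-i)$ and $b(-x+i)=-b(x-1-i)$. Each term has $p-2|J|$ factors $b$, which is an odd number. So $t$ is an odd polynomial modulo $v$.

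Suppose that its linear coefficient is a unit. Then $\nu_\rho(t)=\rho$ for $0<\rho<1$, and Lemma \ref{growth} gives $\tau(\rho)=\rho$. By continuity $\tau_v=1$, a contradiction. Hence $x^3$ divides $t$ modulo $v$, so $\nu_{1/3}(t)\geq1$, and \eqref{trace} gives $\tau(1/3)\geq1$.
\end{proof}

\begin{lemma}\label{mirror}
For every integer $y\geq0$,
$$
\Pi_{2y+1}\Big(-\frac12-y\Big)=\begin{pmatrix}0&\beta_y\\ \gamma_y&0\end{pmatrix},
$$
where
\begin{align*}
\beta_y&=(-1)^{y+1}c\Big(-\frac12\Big)\prod_{i=1}^yD\Big(-\frac12-i\Big),\\
\gamma_y&=(-1)^{y}a\Big(-\frac12\Big)\prod_{i=1}^yD\Big(-\frac12+i\Big).
\end{align*}
\end{lemma}
\begin{proof}
The case $y=0$ holds because $b(-1/2)=0$. For $y\geq1$, write $a_\pm,b_\pm,c_\pm$ for the values of $a,b,c$ at $-1/2\pm y$. Then $b_-=-b_+$. Regrouping the factors, we find
\begin{align*}
a_-\beta_{y-1}&=(-1)^y\prod_{i=1}^yq\Big(\frac12-i\Big),\\
c_+\gamma_{y-1}&=(-1)^{y-1}\prod_{i=1}^yq\Big(i-\frac12\Big).
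\end{align*}
As $q$ is even, $a_-\beta_{y-1}=-c_+\gamma_{y-1}$. Therefore
\begin{align*}
&M\Big(-\frac12+y\Big)\begin{pmatrix}0&\beta_{y-1}\\ \gamma_{y-1}&0\end{pmatrix}M\Big(-\frac12-y\Big)\\
&\qquad=\begin{pmatrix}b_+(a_-\beta_{y-1}+c_+\gamma_{y-1})&c_-c_+\gamma_{y-1}\\ a_+a_-\beta_{y-1}&0\end{pmatrix}
=\begin{pmatrix}0&\beta_y\\ \gamma_y&0\end{pmatrix},
\end{align*}
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apery}]
Take $H=10m$. The polynomial $D$ has six roots in $\Z_p$, counted with multiplicity. So for $y=mp$ the matrix in Lemma \ref{mirror} has valuation at least $6m$. For $m\leq i<9m$, this matrix is a factor of $\Pi_{Hp}(-(i+\frac12)p)$, and the two factors beside it have total length $(H-2m)p-1$. By Corollary \ref{pointwise} and $\tau_v\leq2$,
\begin{equation}\label{halfnodes}
\nu\Big(\Pi_{Hp}\big(-(i+\tfrac12)p\big)\Big)\geq\tau_vH+2m-19\qquad(m\leq i<9m).
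\end{equation}

Together, \eqref{nodes} and \eqref{halfnodes} concern $s=17m+1$ points of the form $-jp/2$, with distinct integers $0\leq j\leq18m$. For each such $j$, the product of its differences from the others divides $j!\,(18m-j)!$, and hence $(18m)!$. So in Lemma \ref{schwarz} we may take
$$
\Omega=\frac{18m}{p-1}=O(E_p).
$$
By \eqref{gauss} and Lemma \ref{aperytrace},
$$
\nu_{1/3}(\Pi_{Hp})+\frac{2s}3\geq(H-1)(\tau_v-1)+\frac{34m+2}{3}\geq\tau_vH+\frac{4m-1}{3}>\tau_vH.
$$
Comparing Lemma \ref{schwarz} with \eqref{upper}, we conclude that
$$
\min\{e_v-18,\ 2m-19\}\leq\Omega.
$$
Thus $e_v=O(E_p)$ or $m=O(E_p)$. In the second case \eqref{trivial} gives $e_v\leq2m+O(E_p)=O(E_p)$ as well.
\end{proof}

Theorems \ref{heun} and \ref{apery} establish \eqref{special}, and the proof of Theorem \ref{main} is complete.

\begin{proof}[Proof of Theorem \ref{sml}]
By Lemma \ref{gfun}, $(u_n)$ is not hypergeometric and the nondecreasing function $\Lambda$ is unbounded. So \eqref{special} shows that $h(u_n:u_{n-1})/n\to\infty$.

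If $n\geq n_0$ and $u_n=0$, then $h(u_n:u_{n-1})=0$, and \eqref{special} gives $\Lambda(n)\leq80rC_0$. Each slope $\tau_v$ is found by a finite computation. Compute the slopes in order of increasing $p$, until an integer $n_1\geq n_0$ with $\Lambda(n_1)>80rC_0$ is reached. This happens because $\Lambda$ is unbounded. Every zero is then less than $n_1$, and the zeros are found by computing $u_0,\ldots,u_{n_1}$.
\end{proof}

\end{document}
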